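\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\title[Relations of the super reciprocal plane]{A short proof of the presentation of the super reciprocal plane of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of S.~Kriz's presentation of the graded-commutative ring generated by the forms $z^{-1}$ and $z^{-1}dz$, where $z$ runs through the equations of a hyperplane arrangement over any field. The relations reduce every monomial to monomials containing no broken circuit, and restriction to a hyperplane shows that these are linearly independent. The same argument proves that minimal relations suffice, gives a basis of the ring, and includes the commutative case.
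\end{abstract}

\maketitle

\section{Introduction}

Let $G=(\Z/p)^n$. The $RO(G)$-graded coefficient ring of ordinary $G$-equivariant cohomology with constant $\underline{\Z/p}$ coefficients is complicated, but some of its localizations have a simple algebraic description. Invert the inclusions $S^0\to S^\alpha$ for a chosen set of non-trivial irreducible representations $\alpha$, and keep only the integer degrees. Each $\alpha$ corresponds to a linear form $z_\alpha$ over $\mathbb{F}_p$. By the work of Holler and I.~Kriz \cite{hk,h}, the resulting ring is generated by the rational functions $z_\alpha^{-1}$ when $p=2$, and by the rational differential forms $z_\alpha^{-1}$ and $z_\alpha^{-1}dz_\alpha$ when $p>2$.

What are the relations among these generators? The question makes sense for any hyperplane arrangement over any field. The functions $z^{-1}$ generate the coordinate ring of the {\em reciprocal plane}, whose relations were determined by Proudfoot and Speyer \cite{ps}. Adjoining the forms $z^{-1}dz$ gives the coordinate ring of the {\em super reciprocal plane}. Its presentation is the main theorem of S.~Kriz \cite{kriz}.

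The proof in \cite{kriz} computes an intersection of two modules by elimination, checking Buchberger's criterion in six cases. It takes as input the universal Gr\"obner basis theorem of \cite{ps}, which in turn rests on a computation of the degree of the reciprocal plane. A further calculation in \cite{kriz} shows that only minimal linear dependencies among the hyperplanes are needed.

The purpose of this note is to replace all of these steps by two elementary lemmas. The first says that, modulo the proposed relations, every monomial is a linear combination of certain {\em standard} monomials. The second says that the standard monomials give linearly independent differential forms. We use no Gr\"obner basis theory and no result of \cite{kriz} or \cite{ps}; the commutative presentation comes out as a special case.

The plan is a classical one in the theory of arrangements. Bases indexed by sets without broken circuits are well known for the Orlik--Solomon algebra \cite{bj,jt}, as is the use of residues in an induction by deletion and restriction \cite[Chapter 3]{ot}. Related results for reciprocals of linear forms are due to Orlik and Terao \cite{ot2} and Szenes \cite{sz}. The closest precedent is \cite[Theorem 4]{ps}, which gives the commutative part of our basis. Hausmann and Schwede \cite{hs} also argue by restriction to hyperplanes, in the form of subgroups of index $2$, to obtain presentations at $p=2$. The point of the present note is that the even and odd generators can be treated together. With $t=z^{-1}$ and $u=z^{-1}dz$, order the monomials belonging to one hyperplane as
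$$1,\ u,\ t,\ tu,\ t^2,\ t^2u,\ \dots .$$
Then the leading coefficient of a relation restricts to a relation on that hyperplane.

Section \ref{s:statement} contains the definitions and statements, and Section \ref{s:proof} contains the proof. In Section \ref{s:geom}, which the proof does not need, we interpret the basis geometrically and compare it with a calculation from \cite{h}.

\section{Statement of the results}\label{s:statement}

Fix a field $F$ and a list $\calA=(z_1,\dots,z_m)$ of non-zero linear forms in $x_1,\dots,x_n$ over $F$. The forms may be proportional, or even equal, and they need not span. Put
$$T=F[x_1,\dots,x_n][z_1^{-1},\dots,z_m^{-1}]\otimes\Lambda[dx_1,\dots,dx_n],$$
$$\Xi=F[t_1,\dots,t_m]\otimes\Lambda[u_1,\dots,u_m].$$
Here $\Lambda$ is the exterior algebra, so its generators square to zero in every characteristic. Define an $F$-algebra homomorphism
$$\psi:\Xi\to T,\qquad \psi(t_i)=z_i^{-1},\quad \psi(u_i)=z_i^{-1}dz_i .$$
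Its image $T_\calA$ is the coordinate ring of the super reciprocal plane, and the problem is to find generators of $K=\Ker(\psi)$. For a set of indices $S=\{j_1<\dots<j_l\}$, write $t_S=t_{j_1}\cdots t_{j_l}$ and $u_S=u_{j_1}\cdots u_{j_l}$.

A {\em linear relation} is a formal sum $L=\sum_{i\in|L|}a_iz_i$, with non-empty index set $|L|$ and all $a_i\in F^\times$, whose value is the zero linear form. It is {\em minimal} if no linear relation has an index set strictly contained in $|L|$. (In \cite{kriz}, the condition is that $L$ is not a sum of two relations with strictly smaller index sets. This is equivalent: if $|L'|\subsetneq|L|$, scale $L'$ to share a coefficient with $L$ and write $L=L'+(L-L')$.)

We now recall Kriz's relations. In $\Xi[t_1^{-1},\dots,t_m^{-1}]\supseteq\Xi$, set
$$e_i=t_i^{-1}u_i,\qquad dL=\sum_{i\in|L|}a_ie_i,\qquad P_L=\sum_{i\in|L|}a_it_{|L|\smallsetminus\{i\}},$$
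and for $S=\{j_1<\dots<j_l\}\subseteq|L|$, set
$$P_{L,S}=P_L\,e_{j_1}\cdots e_{j_l}-\sum_{s=1}^l t_{|L|\smallsetminus\{j_s\}}\,e_{j_1}\cdots e_{j_{s-1}}\,dL\;e_{j_{s+1}}\cdots e_{j_l}.$$
Expand $dL$ in the $s$-th summand. The terms with $i\in S\smallsetminus\{j_s\}$ vanish, and the term with $i=j_s$ cancels the term of $P_L\,e_{j_1}\cdots e_{j_l}$ with the same index. What remains is
\begin{equation}\label{e:P}
P_{L,S}=\sum_{i\in|L|\smallsetminus S}a_i\,t_{|L|\smallsetminus(S\cup\{i\})}
\Big(u_S-\sum_{s=1}^l u_{j_1}\cdots u_{j_{s-1}}u_i\,u_{j_{s+1}}\cdots u_{j_l}\Big).
\end{equation}
In particular, $P_{L,S}\in\Xi$. The map $\psi$ extends to the localization, sending $e_i$ to $dz_i$. Since $\sum a_iz_i=0$, it kills both $P_L$ and $dL$. Hence
\begin{equation}\label{e:inK}
P_{L,S}\in K.
\end{equation}

The theorem to be proved is the following.

\begin{theorem}[S.~Kriz {\cite[Theorems 3 and 7]{kriz}}]\label{t:main}
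The ideal $K$ is generated by the elements $P_{L,S}$, where $L$ is a linear relation and $S\subseteq|L|$. It is already generated by those for which $L$ is minimal.
\end{theorem}

Each $P_{L,S}$ is homogeneous of degree $\#S$ in the $u_i$, and $P_{L,\emptyset}=P_L$. Taking the part of degree $0$ in the $u_i$ therefore gives the commutative case.

\begin{corollary}[Proudfoot and Speyer \cite{ps}]
The ideal of polynomial relations among $z_1^{-1},\dots,z_m^{-1}$ is generated by the $P_L$ with $L$ minimal.
\end{corollary}

The proof also produces a basis. A {\em monomial} is an element $t_1^{k_1}\cdots t_m^{k_m}u_S$ of $\Xi$, and its {\em support} is the set of indices $i$ for which $t_i$ or $u_i$ occurs in it. Call a set $B\subseteq\{1,\dots,m\}$ {\em standard} for $\calA$ if
\begin{equation}\label{e:standard}
z_c\notin\Span\{z_b\mid b\in B,\ b>c\}\qquad\text{for all }c=1,\dots,m.
\end{equation}
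(In the language of matroids, $B$ contains no broken circuit.) Call a monomial {\em standard} if its support is standard.

\begin{theorem}\label{t:basis}
The map $\psi$ carries the standard monomials bijectively onto an $F$-basis of $T_\calA$.
\end{theorem}

\noindent{\bf Example:} Take $z_1=-x_1-x_2$, $z_2=x_1$, $z_3=x_2$ and $L=z_1+z_2+z_3$. A monomial is non-standard exactly when its support contains both $2$ and $3$. Up to sign, it is then a multiple of one of the underlined terms in
\begin{align*}
P_{L,\emptyset}&=\underline{t_2t_3}+t_1t_3+t_1t_2,\\
P_{L,\{2\}}&=\underline{t_3u_2}-t_3u_1+t_1u_2-t_1u_3,\\
P_{L,\{3\}}&=\underline{t_2u_3}-t_2u_1+t_1u_3-t_1u_2,\\
P_{L,\{2,3\}}&=\underline{u_2u_3}-u_1u_3+u_1u_2.
\end{align*}
In each line, the other terms have a smaller sum of indices.

\section{The proof of the main result}\label{s:proof}

Let $J\subseteq\Xi$ be the ideal generated by the $P_{L,S}$ with $L$ minimal. Give $t_i$ and $u_i$ the {\em weight} $i$, and let the weight of a monomial be the sum of the weights of its factors.

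\begin{lemma}\label{l:span}
Every non-standard monomial is congruent modulo $J$ to a linear combination of monomials of smaller weight. Consequently, the standard monomials span $\Xi/J$.
\end{lemma}

\begin{proof}
Let $\mu$ be a monomial whose support $B$ violates \eqref{e:standard} at the index $c$. Choose $D\subseteq\{b\in B\mid b>c\}$ minimal such that $z_c$ lies in the span of the $z_b$, $b\in D$. These $z_b$ are linearly independent, and each of them occurs in the expression for $z_c$. So there is a minimal relation $L$ with $|L|=\{c\}\cup D$ and $a_c=1$. Let $S$ be the set of $j\in D$ for which $u_j$ occurs in $\mu$. Since $D\subseteq B$, we have
$$\mu=\pm\,\nu\; t_{D\smallsetminus S}\,u_S$$
for some monomial $\nu$.

Every term of \eqref{e:P} omits one index of $|L|$ and uses each of the others exactly once: the omitted index is $i$ for the term with $u_S$, and $j_s$ for the $s$-th term of the inner sum. As $c\notin S$, the only term omitting $c$ is $t_{D\smallsetminus S}\,u_S$. As $c=\min|L|$, all other terms have smaller weight. Thus $\mu\mp\nu P_{L,S}$ is a linear combination of monomials of smaller weight than $\mu$. The second assertion follows by induction on the weight.
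\end{proof}

\begin{lemma}\label{l:indep}
If $f\in\Xi$ is a non-zero linear combination of standard monomials, then $\psi(f)\neq0$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ and all lists $\calA$ at once. For $m=0$, the element $f$ is a non-zero constant. Let $m>0$, and let $\Xi'\subseteq\Xi$ and $T'\subseteq T$ be the rings belonging to the list $(z_1,\dots,z_{m-1})$. Put $w_{2a}=t_m^a$ and $w_{2a+1}=t_m^au_m$ for $a\geq 0$, and write
$$f=w_0f_0+\dots+w_Nf_N,\qquad f_k\in\Xi',\quad f_N\neq0.$$
If $N=0$, the induction hypothesis for $(z_1,\dots,z_{m-1})$ applies to $f$. So assume $N>0$. Choose linear coordinates in which $z_m=x_n$, abbreviate $x=x_n$, and let $\bar z_i$ be obtained from $z_i$ by setting $x=0$.

If $B$ is the support of a monomial of $f_N$, then $B\cup\{m\}$ is standard for $\calA$. Reading \eqref{e:standard} modulo $z_m$, we get
$$\bar z_c\notin\Span\{\bar z_b\mid b\in B,\ b>c\}\qquad\text{for all }c<m.$$
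Hence $\bar\calA=(\bar z_1,\dots,\bar z_{m-1})$ is a list of non-zero linear forms in $x_1,\dots,x_{n-1}$, and the monomials of $f_N$ are standard for $\bar\calA$. Let $\bar\psi:\Xi'\to\bar T$ be the map belonging to $\bar\calA$. By induction, $\bar\psi(f_N)\neq0$.

Suppose now that $\psi(f)=0$. Put
$$\theta=\begin{cases}x^a\,dx&\text{if }N=2a,\\ x^{a+1}&\text{if }N=2a+1.\end{cases}$$
We have $\psi(w_{2b})=x^{-b}$, $\psi(w_{2b+1})=x^{-b-1}dx$ and $dx\,dx=0$. So in both cases $\theta\,\psi(w_N)=dx$, while $\theta\,\psi(w_k)\in xT'$ for $k<N$. The equation $\theta\,\psi(f)=0$ therefore gives
$$dx\cdot\psi(f_N)\in xT'.$$
But $T'/xT'=\bar T\oplus dx\cdot\bar T$ is a free right $\bar T$-module on $1$ and $dx$, and the class of $dx\cdot\psi(f_N)$ in it is $dx\cdot\bar\psi(f_N)$. Hence $\bar\psi(f_N)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:basis}]
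By \eqref{e:inK}, we have $J\subseteq K$. Conversely, let $g\in K$. By Lemma \ref{l:span}, $g$ is congruent modulo $J$ to a linear combination $f$ of standard monomials. Then $\psi(f)=\psi(g)=0$, so $f=0$ by Lemma \ref{l:indep}, and $g\in J$. Thus $K=J$. Since the remaining $P_{L,S}$ also lie in $K$, this proves both assertions of Theorem \ref{t:main}. The two lemmas now say that the standard monomials form a basis of $\Xi/K\cong T_\calA$, which is Theorem \ref{t:basis}.
\end{proof}

\section{The geometric interpretation}\label{s:geom}

Proudfoot and Speyer \cite{ps} degenerate the reciprocal plane to a union of coordinate subspaces, one for each standard set. The two lemmas give the corresponding statement for the superscheme $\Spec(T_\calA)$. Filter $T_\calA$ by letting the $k$-th stage be spanned by the images of the monomials of weight at most $k$, and let $\gr T_\calA$ be the associated graded ring.

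\begin{corollary}
There is an isomorphism
$$\gr T_\calA\;\cong\;\Xi\Big/\bigcap_{B\text{ standard}}(t_i,u_i\mid i\notin B).$$
Thus $\Spec(\gr T_\calA)$ is the union of the coordinate superspaces of $\Spec(\Xi)$ indexed by the standard sets.
\end{corollary}

\begin{proof}
By Lemmas \ref{l:span} and \ref{l:indep}, the standard monomials of weight at most $k$ give a basis of the $k$-th stage, and a non-standard monomial of weight $k$ maps into the previous stage. So the homomorphism $\Xi\to\gr T_\calA$ induced by $\psi$ is onto, and its kernel is spanned by the non-standard monomials. Subsets of standard sets are standard, so this span is the stated intersection.
\end{proof}

The basis also determines the Poincar\'e series. Use the topological grading, in which $t_i$ has degree $2$ and $u_i$ has degree $1$. There is one monomial with support $\{i\}$ in each positive degree, so Theorem \ref{t:basis} gives
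\begin{equation}\label{e:series}
\sum_{d\geq0}\dim_F (T_\calA)_d\;q^d=\sum_{B\text{ standard}}\Big(\frac{q}{1-q}\Big)^{\#B}.
\end{equation}
This is the graded-commutative counterpart of Terao's formula \cite[Theorem 1.4]{terao}.

\vspace{3mm}

\noindent{\bf Example:} Let $F=\mathbb{F}_p$, and take one equation for each hyperplane in $\mathbb{F}_p^n$ through the origin, scaled so that its last non-zero coefficient is $1$. List the equations in $n$ consecutive blocks, where the $k$-th block consists of the $p^{k-1}$ forms whose last variable is $x_k$.

A set $B$ is standard exactly when it meets each block at most once. Indeed, the difference of two forms in one block is a non-zero multiple of a form in an earlier block, so the condition is necessary. Conversely, assume the condition, and suppose that $z_c$ is a combination with non-zero coefficients of the $z_b$, $b\in D$, where $D\subseteq\{b\in B\mid b>c\}$. Comparing last variables shows that $\max D$ lies in the block of $c$. Then all of $D$ does, so $D$ has one element. This is impossible, since no two of our forms are proportional.

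The series \eqref{e:series} is therefore
$$\prod_{k=1}^n\Big(1+\frac{p^{k-1}q}{1-q}\Big)=\frac{1}{(1-q)^n}\prod_{k=1}^n\big(1+(p^{k-1}-1)q\big).$$
For $p>2$, this agrees with the Poincar\'e series of the geometric fixed point ring $(\Phi^{(\Z/p)^n}H\underline{\Z/p})_*$, which Holler and I.~Kriz \cite[Section 2]{h} obtained from a spectral sequence.

\begin{thebibliography}{99}

\bibitem{bj} A.~Bj\"orner, On the homology of geometric lattices, {\em Algebra Universalis} 14 (1982), 107--128.

\bibitem{hs} M.~Hausmann and S.~Schwede, Representation-graded Bredon homology of elementary abelian $2$-groups, arXiv:2403.05355.

\bibitem{hk} J.~Holler and I.~Kriz, On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\Z/2$, {\em Algebr. Geom. Topol.} 17 (2017), 741--763.

\bibitem{h} J.~Holler and I.~Kriz, On the coefficients of $(\Z/p)^n$-equivariant ordinary cohomology with coefficients in $\Z/p$, arXiv:2002.05284.

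\bibitem{jt} M.~Jambu and H.~Terao, Arrangements of hyperplanes and broken circuits, {\em Contemp. Math.} 90 (1989), 147--162.

\bibitem{kriz} S.~Kriz, Equivariant cohomology and the super reciprocal plane of a hyperplane arrangement, {\em Algebr. Geom. Topol.} 22 (2022), 991--1015; arXiv:2105.09238. Theorem numbers refer to the arXiv text.

\bibitem{ot} P.~Orlik and H.~Terao, {\em Arrangements of Hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{ot2} P.~Orlik and H.~Terao, Commutative algebras for arrangements, {\em Nagoya Math. J.} 134 (1994), 65--73.

\bibitem{ps} N.~Proudfoot and D.~Speyer, A broken circuit ring, {\em Beitr\"age Algebra Geom.} 47 (2006), 161--166.

\bibitem{sz} A.~Szenes, Iterated residues and multiple Bernoulli polynomials, {\em Internat. Math. Res. Notices} (1998), no.~18, 937--956.

\bibitem{terao} H.~Terao, Algebras generated by reciprocals of linear forms, {\em J. Algebra} 250 (2002), 549--558.

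\end{thebibliography}

\end{document}
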